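\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\wh}{\mathord{\circ}}
\newcommand{\bh}{\mathord{\bullet}}

\begin{document}
\title{A direct encoding of involutive Baxter permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fusy's theorem that involutive Baxter
permutations, with prescribed numbers of fixed points and of descents of each
type, are in bijection with non-intersecting triples of walks accompanied by a
composition. The walks are read directly from one half of the permutation, and
no planar map is used. We deduce Fusy's multivariate formula and
Bousquet-M\'elou's formula $\frac{3\cdot 2^{n-1}}{(n+1)(n+2)}\binom{2n}{n}$ for
the fixed-point free case.
\end{abstract}
\maketitle

\section{Introduction}

A permutation $\pi$ is a \emph{Baxter permutation}~\cite{Bax} if it avoids
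$2$-$41$-$3$ and $3$-$14$-$2$, that is, if no positions $i<a<a+1<j$ satisfy
\[
\pi(a+1)<\pi(i)<\pi(j)<\pi(a)\quad\text{or}\quad\pi(a)<\pi(j)<\pi(i)<\pi(a+1).
\]
These permutations were counted by Chung, Graham, Hoggatt and
Kleiman~\cite{CGHK}, and Viennot~\cite{Vie} explained their formula by a
bijection with non-intersecting triples of walks. Those whose diagram is
invariant under a half-turn are counted in~\cite{FFNO}, and those invariant
under a quarter-turn in~\cite{Dil}.

This note is about invariance under the diagonal reflection, hence about
involutions. Using generating functions, Bousquet-M\'elou found that the number
of fixed-point free Baxter involutions of size $2n$ is
\[
b_n=\frac{3\cdot 2^{n-1}}{(n+1)(n+2)}\binom{2n}{n}
\]
(see~\cite[Section~8]{BBF} and~\cite{Fusy}). Fusy~\cite{Fusy} then treated all
Baxter involutions bijectively; we know of no other proof of his general result.
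His argument rests on two earlier bijections, from Baxter permutations to plane
bipolar orientations and from these to triples of walks, and on the
compatibility of the first one with inversion~\cite{BBF}. Between the two he
cuts the orientation along its axis, merges the sinks, and records the lost
information as decorations. These are encoded separately and spliced into the
third walk.

We show that one can go from the involution to the walks without either
bijection. Half of the involution is written as a word, this word is assembled
letter by letter, and the three binary choices made for each letter are the
steps of the three walks. A fixed point simply forces one of the choices. We
recover in this way the three theorems of~\cite{Fusy}:
\begin{itemize}
\item a bijection with triples of walks accompanied by a composition, which
keeps track of fixed points and of both types of descents
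(Theorem~\ref{theo:bij});
\item the formula for these four parameters (Theorem~\ref{theo:multi});
\item the formula for $b_n$ (Theorem~\ref{theo:uni}), which needs a separate
argument in~\cite{Fusy} and is here obtained by summing the previous one.
\end{itemize}
The bijection is proved from the definition above. For the counting we quote
only the Lindstr\"om--Gessel--Viennot lemma and Vandermonde's convolution.

Several ideas come from earlier work. Keeping half of the involution is the
counterpart of the quotient taken in~\cite{BBF,Fusy}. Our assembly procedure is
a form of the Fran\c{c}on--Viennot construction~\cite{FV} run backwards, and it
extends a variant of Viennot's bijection. Lin and Liu~\cite{LL} describe that
bijection, and a closely related one conjectured by Dilks, in terms of descents.
Lemma~\ref{lem:half} adapts the usual proof that Baxter permutations are closed
under inversion (see~\cite[Lemma~2.1]{LL}). The use of a mirror symmetry to
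compute $b_n$ is taken from~\cite{Fusy}.

\medskip
\noindent\emph{Outline.} We (i) observe that an involution needs to be tested
for the Baxter property on one side of the diagonal only, and so reduce it to a
word, (ii) encode these words by triples of walks, (iii) write down the
resulting determinant and sum it.

\section{Involutive Baxter permutations as words with holes}\label{sec:words}

Let $\pi$ be an involution and let $a,a+1$ be two consecutive positions. Call
$v$ \emph{early} if $\pi(v)\le a$, that is, if the value $v$ occurs among the
first $a$ entries, and \emph{late} otherwise. The \emph{test at $a$} is the
following condition: when one runs through the integers from $\pi(a)$ to
$\pi(a+1)$ (upwards or downwards, ends included), \emph{ignoring those that are
at most $a$}, no early integer comes after a late one.

\begin{Lemma}\label{lem:half}
An involution is Baxter if and only if it passes the test at every $a$.
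\end{Lemma}
\begin{proof}
If no integer is ignored, the condition says exactly that no forbidden pattern
has its two central entries at positions $a,a+1$. So a Baxter involution passes
all tests. If $\pi$ is not Baxter, then for some $a$ a late integer is
immediately followed by an early one. Writing these two integers as $\{b,b+1\}$,
this means that
\begin{align*}
&\pi(a+1)\le b<\pi(a)\quad\text{and}\quad\pi(b)\le a<\pi(b+1),\\
\text{or}\qquad&\pi(a)\le b<\pi(a+1)\quad\text{and}\quad\pi(b+1)\le a<\pi(b).
\end{align*}
Neither line allows $a=b$, and exchanging $a$ with $b$ exchanges the two lines.
We may therefore assume $a<b$, and then the test at $a$ fails.
\end{proof}

A descent $\pi(a)>\pi(a+1)$ is \emph{crossing} (it crosses the diagonal) if
$\pi(a)>a$ and $\pi(a+1)<a+1$. A \emph{matching} is a fixed-point free
involution. Its cycles are called \emph{arcs}; the smaller end of an arc is its
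\emph{opener} and the larger end its \emph{closer}. In a \emph{marked matching},
some arcs of the form $\{a,a+1\}$ are marked.

Splitting each fixed point into two consecutive points joined by a marked arc is
a bijection from involutions to marked matchings. It creates one crossing
descent per fixed point, and preserves the other descents and their types. It
also preserves the Baxter property in both directions. Indeed, $2413$ and $3142$
have no adjacent entries with consecutive values, so a forbidden pattern uses at
most one end of each marked arc and survives the contraction of these arcs.
Conversely, a forbidden pattern survives the splitting, if we choose adjacent
copies of its two central entries.

Take a marked matching with $m\ge1$ arcs, numbered $1,\dots,m$ in the order of
their openers. Read the positions from left to right. For the closer of arc $i$,
write the letter $i$. For each maximal run of openers write a single
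\emph{hole}, which is $\bh$ if the last opener of the run belongs to a marked
arc and $\wh$ otherwise. The \emph{word} of the matching thus has the form
\[
u=h_1D_1\,h_2D_2\cdots h_cD_c,
\]
where the $h_j$ are holes, the $D_j$ are nonempty, and $D_1\cdots D_c$ is a
permutation of $1,\dots,m$. For example,
\begin{equation}\label{eq:example}
9\;2\;7\;6\;8\;4\;3\;5\;1\quad\longmapsto\quad
10\;\underline{3\;2}\;8\;7\;9\;5\;4\;6\;1\quad\longmapsto\quad
\bh\;2\;\wh\;4\;3\;5\;1.
\end{equation}
We regard holes as letters larger than all integers, and call a word of the
above form \emph{admissible} if
\begin{itemize}
\item[(A1)] the letter $m$ lies in $D_c$;
\item[(A2)] for $1\le i<m$, on the way from the letter $i$ to the letter $i+1$,
no letter smaller than $i$ comes after a letter larger than $i$;
\item[(A3)] whenever $h_j=\bh$, the factor $D_j$ begins with its largest letter.
\end{itemize}
Conditions (A1) and (A2) imply
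\begin{equation}\label{eq:max}
\max D_1<\max D_2<\dots<\max D_c.
\end{equation}
Indeed, let $j<c$ and $i=\max(D_1\cdots D_j)$. By (A1) we have $i<m$, so $i+1$
lies to the right of $h_{j+1}$. By (A2) the first letter of $D_{j+1}$ then
exceeds $i$.

\begin{Lemma}\label{lem:words}
Taking the word is a bijection from Baxter marked matchings to admissible words.
\end{Lemma}
\begin{proof}
Let $\pi$ be a marked matching with word $u$, and let $m_j$ be the number of
openers in its first $j$ runs of openers. Then $m_c=m$, all letters of
$D_1\cdots D_j$ are at most $m_j$, and $\pi$ is determined by $u$ and the $m_j$.
If there are $i$ openers among $1,\dots,a$, then a position $v>a$ is early
exactly when it is the closer of one of the arcs $1,\dots,i$. So the test at $a$
reads as follows.
\begin{itemize}
\item \emph{Two closers at $a,a+1$.} All integers are ignored, and the test is
passed.
\item \emph{The opener of arc $m_j$, then a closer.} We run down from $\pi(a)$
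to $a+1$, which is early. The test asks that all these positions be early. This
means that the letter $m_j$ lies in $D_j$, or equivalently that $m_j=\max D_j$.
\item \emph{The openers of arcs $i$ and $i+1$.} Nothing is ignored, and the test
is (A2) for $i$.
\item \emph{A closer, then the opener of arc $i+1$, where $i=m_j$.} We run up
from $a+1$, which is late, to $\pi(a+1)$. The test asks that all letters between
$h_{j+1}$ and $i+1$ be larger than $i$. When $i=\max D_j$, this is again (A2)
for $i$.
\end{itemize}
Each $i<m$ occurs in one of the last two cases. By Lemma~\ref{lem:half}, $\pi$
is therefore Baxter if and only if (A2) holds and $m_j=\max D_j$ for all $j$. In
that case $u$ determines $\pi$ and satisfies (A1). It also satisfies (A3), since
$h_j=\bh$ implies that $D_j$ begins with $m_j$.

Conversely, let $u$ be admissible, and put $m_0=0$ and $m_j=\max D_j$.
By~\eqref{eq:max} we obtain a matching on replacing each $h_j$ by the openers of
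the arcs $m_{j-1}+1,\dots,m_j$. By (A3) we may mark the arc $m_j$ whenever
$h_j=\bh$. This marked matching has word $u$, and is Baxter by the criterion
just found.
\end{proof}

The parameters of a Baxter involution can be read on its word:
\begin{center}
\begin{tabular}{rcl}
$n$ cycles of length two, $p$ fixed points & $\leftrightarrow$ &
  $m=n+p$ integers, $p$ holes $\bh$,\\
$r$ crossing descents & $\leftrightarrow$ & $r$ holes $\wh$,\\
descents between two openers & $\leftrightarrow$ &
  letters $i$ lying to the right of $i+1$,\\
descents between two closers & $\leftrightarrow$ & descents inside the $D_j$.
\end{tabular}
\end{center}
The last two lines refer to the matching, and together they account for all
non-crossing descents. For the third line, note that if the openers of arcs $i$
and $i+1$ are not adjacent, then $i$ is some $m_j$ and lies to the left of
$i+1$.

\section{Encoding by walks}

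An \emph{assembly} builds a word from a row of shorter words, called
\emph{blocks}. Initially each block is a single hole. Then, for
$i=m,m-1,\dots,1$, \emph{stage $i$} consists of two operations.
\begin{itemize}
\item \emph{Place} the letter $i$ as a new block: at the right end of the row if
$i=m$, and otherwise immediately to the left or to the right of the block
containing $i+1$. At least one block must lie to the left of $i$.
\item \emph{Glue} $i$ to none, one or both of the neighbouring blocks. If its
left neighbour is the one-letter block $\bh$, then $i$ is called \emph{forced}
and must be glued to it.
\end{itemize}
We require that a single block, the \emph{result}, remain at the end.
Table~\ref{tab} shows an example.

\begin{Lemma}\label{lem:assembly}
Taking the result is a bijection from assemblies to admissible words.
\end{Lemma}
\begin{proof}
Leave aside for the moment the rule on forced letters. Each adjacency created at
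stage $i$ involves the letter $i$. Hence, if the result is $u$, then no two
holes are adjacent in $u$, and the blocks after stage $i$ are the maximal
factors of $u$ made of letters $\ge i$. So $u$ determines the assembly.

Given a word $u$ without adjacent holes, these rows of maximal factors obey the
placement rules if and only if $u$ begins with a hole, $m$ lies to the right of
all holes, and each $i<m$ is separated only by smaller letters from the maximal
factor of letters $>i$ that contains $i+1$. The last two conditions are (A1) and
(A2).

Finally, the one-letter block $h_j$ can be the left neighbour of a newly placed
letter only if this letter belongs to $D_j$. The first such letter to be placed
is $\max D_j$, and at that time $h_j$ is still a one-letter block,
by~\eqref{eq:max}. So the rule on forced letters amounts to (A3).
\end{proof}

A \emph{walk} has steps $E=(1,0)$ and $N=(0,1)$, and walks are
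\emph{non-intersecting} if they are pairwise vertex-disjoint. We record the
choices of an assembly in three walks, whose steps are listed by increasing $i$:
\begin{itemize}
\item $W_1$ has a step for each $i<m$, which is $N$ if $i$ is glued on its right
and $E$ otherwise;
\item $W_2$ has a step for each $i<m$, which is $E$ if $i$ is placed to the
right of $i+1$ and $N$ otherwise;
\item $W_3$ has a step for each unforced $i\le m$, which is $E$ if $i$ is glued
on its left and $N$ otherwise.
\end{itemize}
Here and below, the gluings of $i$ are those made at stage $i$.

\begin{table}[htb]
\begin{tabular}{c|l|ccc}
stage & row of blocks & $W_1$ & $W_2$ & $W_3$\\ \hline
  & $[\bh]\ [\wh]$ & & & \\
5 & $[\bh]\ [\wh]\ [5]$ & & & $N$\\
4 & $[\bh]\ [\wh\,4]\ [5]$ & $E$ & $N$ & $E$\\
3 & $[\bh]\ [\wh\,4\,3\,5]$ & $N$ & $E$ & $E$\\
2 & $[\bh\,2\,\wh\,4\,3\,5]$ & $N$ & $N$ & (forced)\\
1 & $[\bh\,2\,\wh\,4\,3\,5\,1]$ & $E$ & $E$ & $E$
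\end{tabular}
\medskip
\caption{The assembly of the word in~\eqref{eq:example}. Reading upwards gives
$W_1=ENNE$, $W_2=ENEN$ and $W_3=EEEN$.}\label{tab}
\end{table}

For nonnegative integers $n,k,p,r$ with $m=n+p\ge1$, let $\mathcal T_{n,k,p,r}$
be the set of non-intersecting triples of walks
\begin{align*}
W_1&:\ (-1,1)\to(k-1,\,m-k),\\
W_2&:\ (0,0)\to(k,\,m-k-1),\\
W_3&:\ (0,-1)\to(k+r,\,n-k-r-1).
\end{align*}

\begin{Lemma}\label{lem:walks}
Fix an initial row of $r$ holes $\wh$ and $p$ holes $\bh$. Recording the choices
is a bijection from the assemblies with $m=n+p$ stages in which exactly $k$
letters $i$ are placed to the right of $i+1$, onto $\mathcal T_{n,k,p,r}$.
\end{Lemma}
\begin{proof}
As the assembly proceeds, trace the three walks backwards from the prescribed
end-points. Let $P_i$ and $Q_i$ be the points reached on $W_1$ and $W_2$ after
stage $i$, and $T_i$ the point reached on $W_3$ before stage $i$. When $i$ has
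just been placed, let $\ell_i$ be the number of blocks on its left, and $f_i$
the number of those equal to $\bh$. After stage $i$, let $\rho_i$ be the number
of blocks to the right of the block of $i$. We claim that
\begin{equation}\label{eq:inv}
P_i-Q_i=(-\rho_i-1,\ \rho_i+1),\qquad T_i-Q_i=(\ell_i-f_i,\ -\ell_i).
\end{equation}
This holds for $i=m$, where $(\rho_m,\ell_m,f_m)=(0,r+p,p)$. Let
$\alpha_i,\beta_i,\delta_i\in\{0,1\}$ indicate respectively that $i$ is glued on
its left, glued on its right, and placed to the right of $i+1$. For $i<m$,
\begin{equation}\label{eq:rec}
\ell_i=\ell_{i+1}-\alpha_{i+1}+\delta_i,\qquad
\rho_i=\rho_{i+1}+1-\delta_i-\beta_i,
\end{equation}
while $P_{i+1}-P_i=(1-\beta_i,\beta_i)$ and $Q_{i+1}-Q_i=(\delta_i,1-\delta_i)$.
If $i+1$ is unforced, then $f_i=f_{i+1}$ and
$T_{i+1}-T_i=(\alpha_{i+1},1-\alpha_{i+1})$. If it is forced, then
$\alpha_{i+1}=1$, $f_i=f_{i+1}-1$ and $T_i=T_{i+1}$. In both
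cases~\eqref{eq:inv} passes from $i+1$ to $i$.

\smallskip
\emph{From an assembly to a triple.} We have $Q_1=(0,0)$ by the definition of
$k$. Since one block remains, $\rho_1=0$ and $\ell_1=\alpha_1=1$. Thus $W_1$
starts at $(-1,1)$. Either $1$ is forced and $T_1=(0,-1)$, or $T_1=(1,-1)$ and
the letter $1$ contributes a step $E$; so $W_3$ starts at $(0,-1)$.

This starting point is on neither $W_1$ nor $W_2$. Every other vertex of $W_3$
is $T_i$ for an unforced $i$. For such an $i$ we have $\ell_i>f_i$, so $T_i$ is
strictly south-east of $Q_i$. Similarly, each vertex $P_i$ of $W_1$ is strictly
north-west of $Q_i$. As no vertex of $W_2$ is strictly south-east of another,
the three walks are non-intersecting.

\smallskip
\emph{From a triple to an assembly.} Given a triple in $\mathcal T_{n,k,p,r}$,
carry out the stages, letting the last unread step of the relevant walk dictate
each choice. By~\eqref{eq:inv}, this never fails:
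\begin{itemize}
\item placing $i$ with no block on its left would give $\ell_i=f_i=0$, so
$T_i=Q_i$;
\item gluing $i$ to a missing right neighbour would give $\rho_i=-1$
in~\eqref{eq:rec}, so $P_i=Q_i$;
\item if $i$ is unforced, then $T_i$ has abscissa at least $\ell_i-f_i>0$, so
$W_3$ still has an unread step.
\end{itemize}
At the last stage, $P_1-Q_1=(-1,1)$ gives $\rho_1=0$, and the fact that
$T_1=(\ell_1-f_1,-\ell_1)$ lies on $W_3$ gives $\ell_1=1$. Then either $1$ is
forced and $T_1=(0,-1)$, or $1$ is unforced, $T_1=(1,-1)$, and the only unread
step of $W_3$ is $E$. In both cases $1$ is glued on its left, a single block
remains, and all steps have been read. So the triple records exactly one
assembly.
\end{proof}

It remains to interpret $k$ on the involution. By the table of
Section~\ref{sec:words}, it is the number of descents between two openers.
Summing the first recurrence in~\eqref{eq:rec}, with $\ell_m=r+p$ and
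$\ell_1=\alpha_1$, shows that $r+p+k$ letters are glued on their left. These are
the integers preceded in $u$ by a larger letter, and $r+p$ of them follow a
hole. Hence there are also $k$ descents between two closers.

The initial row of holes is described by the lengths of the $r+1$ (possibly
empty) runs of $\bh$ delimited by the $\wh$. Lemmas~\ref{lem:words},
\ref{lem:assembly} and~\ref{lem:walks} now give:

\begin{Theorem}[{recovers \cite[Theorem~1]{Fusy}}]\label{theo:bij}
Let $n,k,p,r\ge0$ with $n+p\ge1$. The Baxter involutions of size $2n+p$ having
$p$ fixed points, $r$ crossing descents and $2k$ non-crossing descents
correspond bijectively to the pairs formed by a triple in
$\mathcal T_{n,k,p,r}$ and a sequence of $r+1$ nonnegative integers with sum
$p$. Every nonempty Baxter involution belongs to one of these families.
\end{Theorem}

\section{Counting}

Let $a_{n,k,p,r}$ be the number of involutions in Theorem~\ref{theo:bij}. Assume
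$n\ge1$, and put $m=n+p$ and $t=k+r$. The first step of $W_3$ must be $E$, so we
may let $W_3$ start at $(1,-1)$.

The Lindstr\"om--Gessel--Viennot lemma~\cite{Lin,GV} states that, for points
$A_i$ and $B_j$, the determinant of the numbers of walks from $A_i$ to $B_j$
counts the non-intersecting families of walks $A_i\to B_{\sigma(i)}$, each with
the sign of the permutation $\sigma$. For our points only the identity
contributes. Indeed, non-intersecting walks keep their order on the successive
lines $x+y=\text{const}$. On the line $x+y=n-1$, the walk ending at $(t,n-t-1)$
is the rightmost one, because the other two have abscissa at most $k$. Those two
then end on a common line, in their initial order. There are $\binom{p+r}{r}$
rows of holes, so
\begin{equation}\label{eq:det}
a_{n,k,p,r}=\binom{p+r}{r}
\begin{vmatrix}
\binom{m-1}{k}&\binom{m-1}{k+1}&\binom{n-1}{t+1}\\[3pt]
\binom{m-1}{k-1}&\binom{m-1}{k}&\binom{n-1}{t}\\[3pt]
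\binom{m-1}{k-2}&\binom{m-1}{k-1}&\binom{n-1}{t-1}
\end{vmatrix},
\end{equation}
where binomial coefficients vanish outside their usual range. If $k\ge m$ there
is no walk $W_2$. Otherwise put $q=m-k$, and extract from the three columns the
factors
\[
\frac{1}{q(q+1)}\binom{m-1}{k},\qquad\frac{1}{q(k+1)}\binom{m-1}{k},\qquad
\frac{1}{n(t+1)}\binom nt.
\]

\begin{Theorem}[{multivariate formula, recovers \cite[Theorem~2]{Fusy}}]
\label{theo:multi}
Let $n\ge1$ and $k,p,r\ge0$, and write $q=n+p-k$, $s=n-k-r$, $t=k+r$. Then
$a_{n,k,p,r}=0$ if $q\le0$, and otherwise
\[
a_{n,k,p,r}=
\frac{\binom{p+r}{r}\binom{n+p-1}{k}^2\binom nt}{nq^2(q+1)(k+1)(t+1)}
\begin{vmatrix}
q(q+1)&q(q-1)&s(s-1)\\
k(q+1)&(k+1)q&s(t+1)\\
k(k-1)&k(k+1)&t(t+1)
\end{vmatrix}.
\]
\end{Theorem}

Now take $p=0$. Put $g_j=\binom{n-1}{j}$, and let $\Delta(k,t)$ be the
determinant in~\eqref{eq:det}, for arbitrary integers $k$ and $t$. It vanishes
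if $k<0$ (the first column is zero) and if $t\in\{k-1,k\}$ (two columns are
equal). In particular $b_n=\sum_{t>k}\Delta(k,t)$. Reversing the rows, swapping
the first two columns and using $g_j=g_{n-1-j}$, we find
\[
\Delta(k,t)=\Delta(n-k,\,n-1-t).
\]
This symmetry exchanges the ranges $t>k$ and $t<k-1$. So $2b_n$ is the sum of
$\Delta$ over all of $\mathbb Z^2$, and the sum over $t$ can be done inside the
last column:
\[
2b_n=2^{n-1}\sum_{k\in\mathbb Z}
\begin{vmatrix}
g_k&g_{k+1}&1\\ g_{k-1}&g_k&1\\ g_{k-2}&g_{k-1}&1
\end{vmatrix}
=2^{n-1}\bigl(2(e_0-e_2)-(e_1-e_3)\bigr).
\]
Here $e_d=\sum_k g_kg_{k+d}=\binom{2n-2}{n-1+d}$, by Vandermonde's convolution.
Since
\[
e_{d-1}-e_{d+1}
=\frac{(n+d)(n+d-1)-(n-d)(n-d-1)}{2n(2n-1)}\binom{2n}{n+d}
=\frac dn\binom{2n}{n+d},
\]
we conclude:

\begin{Theorem}[univariate formula of Bousquet-M\'elou]\label{theo:uni}
For $n\ge1$, the fixed-point free Baxter involutions of size $2n$ are counted by
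\[
b_n=\frac{2^{n-1}}{n}\left(\binom{2n}{n+1}-\binom{2n}{n+2}\right)
=\frac{3\cdot2^{n-1}}{(n+1)(n+2)}\binom{2n}{n}.
\]
\end{Theorem}

\end{document}
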